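\documentclass[fleqn,twoside]{article}
\usepackage{amsmath}
\newcommand{\no}{\nonumber}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\arsinh}{arsinh}
\DeclareMathOperator{\sech}{sech}

\title{Tau polarization from decay geometry alone\\ in $\nu_\tau$ appearance experiments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the flight length, kink angle and azimuth in one-prong decays of neutrino-produced $\tau$ leptons. We show that they determine all three components of the $\tau$ polarization, with no momentum measurement and no knowledge of the flux or the cross section. The known azimuthal asymmetry is one projection of a universal two-dimensional distribution, which we give in closed form. For a massless daughter this distribution can be measured without bias at any $\tau$ velocity, and the smallest worst-case error on the polarization is found exactly and attained. One explicit weight gives the longitudinal polarization from $N$ events with an error of at most $\pi/(|\alpha|\sqrt N)$, where $\alpha$ is the analyzing power. The effect of the pion mass on its mean is calculated exactly.
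\end{abstract}

\section{INTRODUCTION}

The OPERA experiment in the CNGS beam established $\nu_\mu\to\nu_\tau$ appearance with ten $\tau$ candidates~\cite{opera}, and about $10^4$ $\nu_\tau$ and $\bar\nu_\tau$ interactions have been projected for SHiP~\cite{ship}. An emulsion detector recognizes the $\tau$ as a short track that ends in a kink. It measures positions and directions much better than momenta.

Aoki, Hagiwara, Mawatari and Yokoya~\cite{ahmy,ahmy2} showed that the $\tau$ polarization strongly affects the decay distributions at CNGS. For the $\pi$ ($\ell=e,\mu$) mode they found a change of about 30\% (15\%) in the energy distribution, and an azimuthal asymmetry of 47\% (16\%) about the $\tau$ axis. The asymmetry measures the transverse polarization whatever the flux is. The energy distribution measures the longitudinal polarization only if the $\tau$ spectrum is known. For example, relativistic left-handed $\tau$'s of energy $E$ give the same pion spectrum as unpolarized ones of energy $uE$, distributed as $2u\,du$ on $0<u<1$.

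Later work added nuclear effects~\cite{zaidi}, the general distribution of the visible hadron at fixed neutrino energy~\cite{hnss}, and event generators with the full spin dependence~\cite{ihsw,genie}. These calculations predict the decay distributions from a model of the production.

The closest earlier work on the converse problem is by Li and Williams~\cite{lw}. They proposed the impact parameter of the pion as a polarimeter at an $e^+e^-$ collider. Their simulation showed that it depends little on the $\tau$ energy above about 10~GeV, and more strongly below 5~GeV. The impact parameter has also long been used for the $\tau$ lifetime~\cite{life} and, together with measured momenta, for reconstructing the $\tau$~\cite{kuhn}.

Here, we extend the azimuthal asymmetry to a flux-independent measurement of the whole polarization vector, which uses track geometry only. We remove the dependence on the $\tau$ energy exactly, with no increase in variance, and we prove that the resulting worst-case error cannot be improved. To our knowledge these results are new. All of them are analytic, and no simulation is used.

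\section{POLARIZATION OF PRODUCED $\tau^-$}

We consider the reaction $\nu_\tau(k)+N\to\tau^-(k')+X$ with the axes of Ref.~\cite{ahmy}: $z$ is along $\vec k'$ and $y$ is along $\vec k\times\vec k'$. The polarization vector $\vec P=2\vec s$ is defined in the $\tau$ rest frame. The rapidity $\eta$ of the $\tau$ is given by
\begin{equation}
E_\tau=m_\tau\cosh\eta,\qquad r\equiv p_\tau/m_\tau=\sinh\eta,\qquad \beta=\tanh\eta .
\end{equation}

\noindent{\bf (i) at a fixed parton energy}

Let us first see the size of the effect. In $\nu_\tau q\to\tau^-q'$, the vector $\vec P$ is the unit vector along $q'$ in the $\tau$ rest frame, and the cross section is flat in the inelasticity $y$~\cite{levy}. If the target mass is neglected, the incoming quark moves along $-z$ in this frame. With $\epsilon=m_\tau^2/\hat s$ and $0\le y\le1-\epsilon$,
\begin{equation}
1+P_z=\frac{m_\tau^2\,(p_q\cdot p_{q'})}{(k'\cdot p_q)(k'\cdot p_{q'})}
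=\frac{2\epsilon y}{(1-\epsilon)(1-y)},\qquad P_x=-\sqrt{1-P_z^2},
\end{equation}
where the sign of $P_x$ is that of Ref.~\cite{hmy}. The averages over $y$ are
\begin{equation}
\bar P_x=-\frac{\pi\sqrt\epsilon}{(1+\sqrt\epsilon)^2},\qquad
\bar P_z=-1+\frac{2\epsilon(\epsilon-1-\ln\epsilon)}{(1-\epsilon)^2}.
\end{equation}
At $\hat s=4m_\tau^2$ they are $-0.70$ and $-0.43$, both far from the values $0$ and $-1$ for a massless lepton. This estimate is not used below.

\medskip\noindent{\bf (ii) in an experiment}

The flux, the oscillation probability and the cross section together give a normalized spectrum $d\mu(\eta)$ and a mean polarization $\vec P(\eta)$ at each rapidity. We assume nothing about either. The mean polarization of the sample is
\begin{equation}
\bar P_i=\int P_i(\eta)\,d\mu(\eta),\qquad i=x,y,z.
\end{equation}
Our results therefore hold for any target and any production mechanism, and in any bin of the $\tau$ direction.

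\section{TAU DECAY DISTRIBUTIONS}

In the $\tau$ rest frame, the direction $\vec n^*=(\sin\theta^*\cos\varphi,\,\sin\theta^*\sin\varphi,\,\cos\theta^*)$ of the charged daughter and the decay time $T$, in units of the lifetime, are distributed as
\begin{equation}
e^{-T}dT\,(1+\alpha\vec P\cdot\vec n^*)\,\frac{d\Omega^*}{4\pi}.\label{rest}
\end{equation}
Here $\alpha=1$ for $\pi^-$, and $\alpha=-1/3$ for a light $\ell^-$~\cite{tsai}. The detector records the azimuth $\varphi$, the flight length $L$ in units of $c\tau_\tau=87~\mu$m, and the kink angle $\theta$:
\begin{equation}
L=Tr,\qquad \cot\theta=\frac{\coth\eta^*\sinh\eta+\cos\theta^*\cosh\eta}{\sin\theta^*},\label{lab}
\end{equation}
where $\tanh\eta^*$ is the velocity of the daughter in the $\tau$ rest frame. We also use the pseudorapidities $\zeta=-\ln\tan(\theta/2)$ and $\zeta^*=-\ln\tan(\theta^*/2)$.

\medskip\noindent{\bf (i) what the tracks determine}

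At fixed $\eta$, Eqs.~(\ref{rest}) and (\ref{lab}) give
\begin{align}
&\av{\cos\varphi}=\frac{\pi\alpha}{8}P_x,\qquad \av{\sin\varphi}=\frac{\pi\alpha}{8}P_y,\no\\
&\av{\cot\theta}=\frac\pi2\av{\coth\eta^*}\sinh\eta+\frac{\pi\alpha}{4}P_z\cosh\eta .\label{means}
\end{align}
The first line is the asymmetry of Ref.~\cite{ahmy}, whose value of 47\% corresponds to $|\bar P_x|=0.60$.

At fixed $\eta$, the length $L$ is independent of the angles. If each event is weighted by a function $h(\theta,\varphi)$, the distribution of $L$ is therefore
\begin{equation}
\int d\mu(\eta)\,\av{h}_\eta\,\frac{e^{-L/r}}{r}.
\end{equation}
This is a Laplace transform in $1/r$, and so it determines $\av h_\eta\,d\mu(\eta)$. We take $h=1,\cos\varphi,\sin\varphi,\cot\theta$, for which the integral converges at every $L>0$. It follows that \emph{the distribution of $(L,\theta,\varphi)$ determines the spectrum $\mu$ and the vector $\vec P(\eta)$, for any daughter mass and any $\alpha\neq0$.} A Laplace inversion is ill-conditioned, however. We construct stable estimators for $\bar P_i$ below.

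We neglect the daughter mass from now on, except in (v). Then $\zeta=\zeta^*+\eta$, and the density of $\zeta^*$ is
\begin{equation}
\tfrac12\sech^2\!\zeta^*\,(1+\alpha P_z\tanh\zeta^*)
=\Big(1-\frac{\alpha P_z}{2}\frac{\partial}{\partial\zeta^*}\Big)\tfrac12\sech^2\!\zeta^* .\label{shift}
\end{equation}
Consider a smooth density $\mu(\eta)$ that vanishes at the ends of its range. An integration by parts shows that the distribution of $(\zeta,\varphi)$ depends only on $\mu P_x$, $\mu P_y$ and $\mu-\frac\alpha2\,d(\mu P_z)/d\eta$. Wherever $\mu>0$ and $|\vec P|<1$, a small change of $\mu P_z$ can thus be cancelled exactly by a change of $\mu$. Track directions alone cannot determine $\bar P_z$, and the flight length is needed.

\medskip\noindent{\bf (ii) the universal distribution}

The variable $b=Te^{-\zeta^*}$ is the limit of the impact parameter $L\sin\theta$ as $\eta\to\infty$. With $u=e^{\zeta^*}$ we have $d\Omega^*/4\pi=u\,du\,d\varphi/[\pi(1+u^2)^2]$, and at fixed $u$ the density of $b$ is $ue^{-bu}$. The density of $(b,\varphi)$ is therefore
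\begin{equation}
p_{\vec P}=\frac1{2\pi}\Big[f_0(b)+\alpha P_zf_z(b)+\alpha(P_x\cos\varphi+P_y\sin\varphi)f_\perp(b)\Big],\label{univ}
\end{equation}
with
\begin{equation}
(f_0,\,f_z,\,f_\perp)=\int_0^\infty\frac{2u^2e^{-bu}\,du}{(1+u^2)^2}
\Big(1,\ \frac{u^2-1}{u^2+1},\ \frac{2u}{u^2+1}\Big).
\end{equation}
Integrations by parts reduce these to
\begin{align}
&f_0=(bF)',\qquad f_z=\tfrac12(bf_0)',\qquad f_\perp=1-bF-\tfrac12bf_0,\\
&F(b)=\int_0^\infty\frac{e^{-bu}\,du}{1+u^2}
={\rm Ci}(b)\sin b+\Big[\frac\pi2-{\rm Si}(b)\Big]\cos b .\no
\end{align}
Integration over $b$ gives back the azimuthal distribution, since $\int f_\perp db=\pi/4$. The ratio $f_z/f_0$ is $1/2$ at $b=0$ and tends to $-1$ at large $b$. For $\alpha=1$, left-handed $\tau$'s thus give half the unpolarized rate at small $b$ and twice that rate at large $b$.

\medskip\noindent{\bf (iii) at a finite $\tau$ velocity}

At finite velocity $b$ is not observable. With $q=e^{-2\eta}$ one has $L\sin\theta=b\,(1-q)/(1+qe^{-2\zeta^*})$. For unpolarized $\tau$'s, using $L\sin\theta$ in place of $b$ shifts $\av{\ln b}$ by $\ln(1-q)+q\ln q/(1-q)$. By Eq.~(\ref{psi}) below, this imitates $\alpha P_z=0.09$ at $E_\tau=10$~GeV and $0.3$ at 5~GeV. Our main result is that such biases can be removed completely.

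\emph{Let $\psi(b,\varphi)$ be any function with a finite mean square at $\vec P=0$. There is a weight $W(L,\theta,\varphi)$, independent of $\eta$ and $\vec P$, such that}
\begin{equation}
\av{W}=\av{\psi},\qquad \av{W^2}\le\av{\psi^2}\qquad\text{for all $\eta>0$ and all $\vec P$}.\label{main}
\end{equation}
The right-hand sides are calculated with Eq.~(\ref{univ}). They do not depend on $\eta$ and are linear in $\vec P$. Hence Eq.~(\ref{main}) holds for an arbitrary sample, with $P_i$ replaced by $\bar P_i$. Choosing $\psi$ to be the indicator of a bin measures the distribution (\ref{univ}) itself.

The proof has two steps. The first is the Laguerre construction of unbiased estimators (cf.\ Ref.~\cite{ad}). For a function $W(L)$, define
\begin{equation}
\hat W(x)=\int_0^\infty W(L)\,e^{-L/x}\,\frac{dL}{x},
\end{equation}
so that $\hat W(r)$ is its average over the flight length. The Laguerre polynomials ${\cal L}_n(L/r)$ are orthonormal for the measure $e^{-L/r}dL/r$, and their transforms are $(1-x/r)^n$. The kernel $e^{L/r-L/x}$ is square integrable for this measure when $x$ lies in the disk $D_r$: $|x-r|<r$. In this disk we may therefore transform term by term, and
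\begin{align}
&W=\sum_nc_n{\cal L}_n(L/r)\quad\Longleftrightarrow\quad \hat W=\sum_nc_n(1-x/r)^n,\no\\
&\int_0^\infty W^2e^{-L/r}\frac{dL}{r}=\sum_nc_n^2\equiv\|\hat W\|_r^2 .\label{lag}
\end{align}
Conversely, let $G(x)$ be analytic for ${\rm Re}\,x>0$ and real for $x>0$, with $\|G\|_r<\infty$ for all $r$. Then Eq.~(\ref{lag}) defines a function $W$ with $\hat W=G$. It does not depend on the choice of $r$, because the disks are nested and the Laplace transform is injective.

For the second step we fix $\theta$ and $\varphi$, and let $H(x)$ be the transform of the function $L\mapsto\psi(2Le^{-\zeta},\varphi)$. The integral $\int\psi^2e^{-bu}db$ is finite for almost all $u$ and $\varphi$, and hence for all $u>0$. So all the norms of $H$ are finite. We define $W$ by
\begin{equation}
\hat W(x)=H(\omega(x)),\qquad \omega(x)=\tfrac12\big(x+\sqrt{1+x^2}\big).\label{def}
\end{equation}
Note that $\omega(r)=e^\eta/2$, and that $L=T\omega(r)$ gives $2Le^{-\zeta}=b$. Thus $H(\omega(r))$ and $\|H\|^2_{\omega(r)}$ are the averages of $\psi$ and $\psi^2$ over $T$ at fixed $\vec n^*$. Equation~(\ref{main}) follows by averaging over $\vec n^*$, once we show that
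\begin{equation}
\|H\circ\omega\|_r\le\|H\|_{\omega(r)}.\label{sub}
\end{equation}
For ${\rm Re}\,x>0$ write $x=\sinh\eta'$ with $|{\rm Im}\,\eta'|<\pi/2$. Then
\begin{equation}
x-r=\big[\omega(x)-\omega(r)\big]\big(1+e^{-\eta-\eta'}\big).
\end{equation}
The last factor has a real part larger than one. For $x$ in $D_r$ this gives $|\omega(x)-\omega(r)|<r<\omega(r)$. Hence $\omega$ maps $D_r$ into $D_{\omega(r)}$, and it maps center to center. Littlewood's subordination theorem~\cite{litt} states that composition with an analytic map of the unit disk into itself that fixes the origin does not increase the sum of the squared moduli of the Taylor coefficients. This is Eq.~(\ref{sub}), and the proof is complete.

Let us work out the simplest case. Equation~(\ref{shift}) gives $\av{\zeta^*}=\alpha P_z/2$ and $\av{\zeta^{*2}}=\pi^2/12$. The independent variable $\ln T$ has mean $-\gamma_E$ and variance $\pi^2/6$. Therefore
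\begin{equation}
\psi=-\frac2\alpha(\ln b+\gamma_E),\qquad \av\psi=P_z,\qquad \av{\psi^2}=\frac{\pi^2}{\alpha^2}.\label{psi}
\end{equation}
In this case Eq.~(\ref{def}) reads $\hat W=(2/\alpha)(\zeta-\arsinh x)$, and the weight is
\begin{equation}
W_z=-\frac2\alpha\left[\ln\tan\frac\theta2+\int_0^LJ_0(v)\ln\frac Lv\,dv\right].\label{wz}
\end{equation}
Indeed, the integral equals $\sum_n(-1)^nL^{2n+1}/[4^nn!^2(2n+1)^2]$. The transform replaces $L^{j}$ by $j!\,x^j$, which gives the series of $\arsinh x$ for small $x$, and analyticity extends this to all $x>0$. \emph{The average of $W_z$ over $N$ events is an unbiased estimator of $\bar P_z$ for every $\tau$ spectrum, with variance at most $(\pi^2/\alpha^2-\bar P_z^2)/N$.}

The mean logarithm of an emission angle is the classical emulsion estimator of a Lorentz factor~\cite{cast}. In Eq.~(\ref{wz}) the flight length supplies a second estimate of the rapidity, and the difference of the two is the polarization.

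\medskip\noindent{\bf (iv) the smallest possible error}

Write Eq.~(\ref{univ}) as $p_{\vec P}=p_0+\sum_jP_jp_j$. For a reference point with $|\vec P^0|<1$, define
\begin{equation}
I_{jk}=\int\frac{p_jp_k}{p_{\vec P^0}}\,db\,d\varphi,\qquad V_i=(I^{-1})_{ii}.
\end{equation}
The integrals converge because $p_j/p_{\vec P^0}$ is bounded, and $I$ is invertible because the $p_j$ are linearly independent.

\emph{There is an estimator of $\bar P_i$ that is unbiased for every spectrum and every polarization, and whose variance for $N$ events is at most $V_i/N$ when $\bar P_j=P^0_j$. Conversely, for any $\delta>0$ there is a spectrum for which every unbiased estimator built from $(L,\theta,\varphi)$ has variance at least $(V_i-\delta)/N$ at $\vec P=\vec P^0$.}

For the first part, take $\psi_i=\sum_j(I^{-1})_{ij}\,p_j/p_{\vec P^0}$. Its mean is $P_i-P_i^0$, and its mean square at $\vec P^0$ is $V_i$. Equation~(\ref{main}) turns it into the required weight.

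For the second part we use a broad spectrum, as is usual for problems with a scale symmetry~\cite{lc}. Take $\vec P$ independent of $\eta$, and $\mu(\eta)=(2/K)\sin^2(\pi\eta/K)$ on $K<\eta<2K$. Let $\rho$ be the density of $(\ln T,\zeta^*,\varphi)$ at $\vec P^0$, and let $\|\cdot\|$ denote the root mean square for the measure $\mu\rho$. We vary $P_j$ at the rate $(I^{-1})_{ij}$, so that $P_i$ changes at the rate $V_i$. The logarithmic derivative of $\rho$ is then
\begin{equation}
S=\sum_j(I^{-1})_{ij}\,\frac{\alpha n_j^*}{1+\alpha\vec P^0\cdot\vec n^*}.
\end{equation}
The Cram\'er--Rao inequality~\cite{lc} bounds the variance from below by $V_i^2/(N\sigma^2)$. Here $\sigma$ is the supremum of $\av{fS}$ over all functions $f(L,\theta,\varphi)$ with $\|f\|=1$. We must show that $\limsup_{K\to\infty}\sigma^2\le V_i$.

The function $\psi_i$ is the mean of $S$ at fixed $(b,\varphi)$, so $S-\psi_i$ is orthogonal to all functions of $(b,\varphi)$. These functions are exactly the weak solutions of ${\cal D}h=0$, where ${\cal D}=\partial_{\ln T}+\partial_{\zeta^*}$. In other words, they form the orthogonal complement of the functions ${\cal D}\chi/\rho$, with $\chi(\ln T,\zeta^*,\varphi)$ smooth and of compact support. For any $\varepsilon>0$ we can therefore choose $\chi$, independently of $K$, with
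\begin{equation}
\|S-\psi_i-{\cal D}\chi/\rho\|<\varepsilon .
\end{equation}
The function $f$ depends on $\eta$ only through $\ln T+\ln\sinh\eta$ and $\zeta^*+\eta$. So, with integrals over $(\ln T,\zeta^*,\varphi)$,
\begin{equation}
\frac{d}{d\eta}\int f\chi=-\int f\,{\cal D}\chi-(\coth\eta-1)\int f\,\partial_{\ln T}\chi .
\end{equation}
We multiply by $\mu$, integrate by parts in $\eta$, and use the Cauchy--Schwarz inequality with $\int\mu'^2/\mu\,d\eta=4\pi^2/K^2$. This gives
\begin{equation}
|\av{f\,{\cal D}\chi/\rho}|\le\frac{2\pi}{K}\,\|\chi/\rho\|+(\coth K-1)\,\|\partial_{\ln T}\chi/\rho\| ,
\end{equation}
which vanishes as $K\to\infty$. Hence $\limsup\sigma\le\|\psi_i\|+\varepsilon=\sqrt{V_i}+\varepsilon$, as required.

At $\vec P^0=0$ the matrix $I$ is diagonal, and
\begin{align}
7\le\alpha^2V_z&=\Big[\int_0^\infty\frac{f_z^2}{f_0}\,db\Big]^{-1}\le\pi^2,\no\\
3\le\alpha^2V_{x,y}&=2\Big[\int_0^\infty\frac{f_\perp^2}{f_0}\,db\Big]^{-1}\le\frac{32}{\pi^2}.\label{num}
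\end{align}
The upper bounds follow from the unbiased weights $W_z$ and $(8/\pi\alpha)(\cos\varphi,\sin\varphi)$. The bound 3 holds even if $\vec n^*$ is known.

To obtain the bound 7, consider a single unknown rapidity. At $\vec P=0$, the logarithmic derivatives of the density of $(L,\zeta)$ with respect to $P_z$ and $\eta$ are $\alpha\cos\theta^*$ and $(T-1)\coth\eta+2\cos\theta^*$. By the Cram\'er--Rao inequality, a weight that is unbiased for all $\eta$ has
\begin{equation}
\alpha^2\av{W^2}\ge\Big[\frac13-\frac{4/9}{\coth^2\!\eta+4/3}\Big]^{-1}=3+4\beta^2 ,\label{cr}
\end{equation}
which tends to 7 as $\beta\to1$. At $\vec P=0$, the error of the simple weight (\ref{wz}) is thus within 19\% of the optimum. That of the azimuthal moment is within 4\%.

\medskip\noindent{\bf (v) the pion mass}

The azimuthal weights are exact for any daughter mass. For $W_z$ we need the mean of $\zeta$. With $c=\cos\theta^*$, it is
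\begin{equation}
\av\zeta=A+\alpha P_zB,\qquad A=\frac12\int_{-1}^1\zeta\,dc,\qquad
B=\frac14\int_{-1}^1(1-c^2)\frac{\partial\zeta}{\partial c}\,dc ,
\end{equation}
where we have integrated by parts in $B$. Let $\cosh\xi=\cosh\eta\cosh\eta^*+c\sinh\eta\sinh\eta^*$ be the Lorentz factor of the daughter in the laboratory frame. From $\sinh\zeta=\cot\theta$ and Eq.~(\ref{lab}),
\begin{equation}
\frac{\partial\zeta}{\partial\eta}=\coth\xi,\qquad
(1-c^2)\frac{\partial\zeta}{\partial c}=\frac{\cosh\eta\sinh\eta^*+c\sinh\eta\cosh\eta^*}{\sinh\xi}.
\end{equation}
In the variable $\xi$, which runs from $|\eta-\eta^*|$ to $\eta+\eta^*$, both integrands are linear in $\cosh\xi$. We find $dA/d\eta=\coth\max(\eta,\eta^*)$ with $A(0)=0$, and
\begin{subequations}\label{AB}
\begin{align}
\eta\le\eta^*:\quad&A=\eta\coth\eta^*,&&2B=\coth^2\!\eta^*-\frac{\eta\coth\eta}{\sinh^2\!\eta^*},\\
\eta\ge\eta^*:\quad&A=\ln\sinh\eta+C_0,&&2B=C_1\coth\eta .
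\end{align}
\end{subequations}
Here $C_0=\eta^*\coth\eta^*-\ln\sinh\eta^*$ and $C_1=\coth\eta^*-\eta^*/\sinh^2\!\eta^*$. For $\tau\to\pi\nu$ we have $e^{\eta^*}=m_\tau/m_\pi$, so that $C_0=0.731$ and $C_1=0.949$. The point $\eta=\eta^*$ corresponds to $E_\tau=11.4$~GeV.

Above this energy, $\ln\sinh\eta$ cancels against the mean of $\ln L$. We obtain the exact relation
\begin{equation}
\Big\langle\ln\Big(L\tan\frac\theta2\Big)\Big\rangle=-\gamma_E-C_0-\frac{C_1}{2}\,\frac{P_z}{\beta},
\qquad 1<\frac1\beta<1.013 .
\end{equation}

Over the whole energy range, $A-\eta$ increases from 0 to $C_0-\ln2=0.038$, and $2B$ decreases from 1 to $C_1$. The unmodified weight (\ref{wz}) has the mean $2(A-\eta)+2BP_z$, so its bias is below 0.13 for any spectrum.

This bias can be made arbitrarily small. Both $A-\eta$ and $1/B$ are continuous functions of $r/(1+r)$ on $[0,1]$. We approximate them uniformly by polynomials $Q$ and $R$, and define a weight through Eq.~(\ref{lag}) by
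\begin{equation}
\hat W(x)=R\Big(\frac{x}{1+x}\Big)\Big[\zeta-\arsinh x-Q\Big(\frac{x}{1+x}\Big)\Big].
\end{equation}
Its mean $R\,(A-\eta-Q+BP_z)$ is then uniformly close to $P_z$. Its variance is bounded independently of the energy, for the following reasons.
\begin{itemize}
\item The factors $Q$ and $R$ are bounded for ${\rm Re}\,x>0$, and $\|\cdot\|_r$ is a root mean square on the boundary of $D_r$.
\item Equation~(\ref{sub}) with $H=\ln2x-\eta$ gives $\|\arsinh x-\eta\|_r^2\le\pi^2/6$.
\item The difference $\zeta-\eta$ lies within $\frac12\ln(1+m_\pi^2/p_T^2)$ of the rest-frame rapidity of the pion along $z$. Both quantities have finite mean squares that do not depend on $\eta$.
\end{itemize}

\medskip\noindent{\bf (vi) selection cuts}

A cut $L>L_0$ only reweights the spectrum, because $L-L_0$ is again exponential with mean $r$. All results hold for the selected sample if $L$ is replaced by $L-L_0$.

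For a massless daughter, a cut $\theta>\theta_0$ can also be treated exactly. Let $v=(1+\cos\theta^*)/2=[1+e^{2\eta}\tan^2(\theta/2)]^{-1}$, and let $v_0$ be its value at $\theta_0$. The density of $v$ is $1+\alpha P_z(2v-1)$. Integrating over the accepted range $0<v<v_0$ gives
\begin{equation}
\av{6v-3v_0}=\alpha P_zv_0^3,\qquad \av{v_0^2+(1-v_0)(6v-3v_0)}=v_0^3 .
\end{equation}
With $e^\eta$ replaced by $2\omega(x)$, both integrands are analytic in $x$. They are bounded on each $D_r$ uniformly in $\theta$, since $\omega(D_r)$ lies in a compact part of ${\rm Re}\,\omega>0$. Equation~(\ref{lag}) therefore turns them into weights of finite variance at each $\eta$. The ratio of the two weighted sums measures the mean of $\alpha P_z$ for the spectrum $v_0^3\,d\mu$.

\section{SUMMARY}

We have shown that the flight length, kink angle and azimuth of a one-prong $\tau$ decay determine the $\tau$ spectrum and the full polarization vector, while track directions alone do not. The azimuthal asymmetry of Ref.~\cite{ahmy} extends to the universal distribution (\ref{univ}), which depends on the production only through the three numbers $\bar P_i$. For a massless daughter, this distribution can be measured without bias at any $\tau$ velocity, and the smallest worst-case error on $\bar P_i$ is exactly $\sqrt{V_i/N}$. For the massive pion we obtained the exact means (\ref{AB}) and weights with arbitrarily small bias, but we have not proved that these weights are optimal.

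For $\alpha=1$ and negligible daughter mass, $10^3$ decays give errors of at most 0.10 on $\bar P_z$ and 0.06 on $\bar P_{x,y}$, whatever the flux and the cross section are. With the 13 pion decays estimated for CNGS in Ref.~\cite{ahmy}, Eq.~(\ref{cr}) gives an error of at least about 0.7 on $\bar P_z$ near $\vec P=0$. The method therefore needs samples of the size expected at SHiP. We have assumed that the decay mode is identified. Resolution, backgrounds, radiative corrections, momentum cuts and an upper limit on the flight length are not included.

\begin{thebibliography}{99}
\bibitem{opera} N. Agafonova et al. (OPERA), Phys. Rev. Lett. 120 (2018) 211801.
\bibitem{ship} \emph{SHiP: a new facility with a dedicated detector for studying $\nu_\tau$ properties and nucleon structure functions}, arXiv:1609.04860.
\bibitem{ahmy} M. Aoki, K. Hagiwara, K. Mawatari and H. Yokoya, \emph{Tau polarization effects in the CNGS $\nu_\tau$ appearance experiments}, proceedings of NuInt05.
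\bibitem{ahmy2} M. Aoki, K. Hagiwara, K. Mawatari and H. Yokoya, hep-ph/0503050.
\bibitem{zaidi} F. Zaidi et al., arXiv:2307.12632.
\bibitem{hnss} E. Hern\'andez, J. Nieves, F. S\'anchez and J. E. Sobczyk, arXiv:2202.07539.
\bibitem{ihsw} J. Isaacson, S. H\"oche, F. Siegert and S. Wang, arXiv:2303.08104.
\bibitem{genie} \emph{Implementation of final-state lepton polarization for 1p1h and 2p2h processes in GENIE}, arXiv:2612.35273.
\bibitem{lw} J. Li and A. G. Williams, Phys. Rev. D 93 (2016) 075019, arXiv:1508.05675.
\bibitem{life} S. Wasserbaech, hep-ex/9811037.
\bibitem{kuhn} J. H. K\"uhn, hep-ph/9307269; D. Jeans, arXiv:1507.01700.
\bibitem{levy} J.-M. L\'evy, hep-ph/0407371.
\bibitem{hmy} K. Hagiwara, K. Mawatari and H. Yokoya, Nucl. Phys. B 668 (2003) 364.
\bibitem{tsai} Y.-S. Tsai, Phys. Rev. D 4 (1971) 2821.
\bibitem{ad} J. L. Abbey and H. T. David, Ann. Math. Statist. 41 (1970) 1217.
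\bibitem{litt} J. E. Littlewood, Proc. London Math. Soc. 23 (1925) 481; P. L. Duren, \emph{Theory of $H^p$ Spaces} (Academic Press, 1970), Ch.~1.
\bibitem{cast} C. Castagnoli et al., Nuovo Cimento 10 (1953) 1539.
\bibitem{lc} E. L. Lehmann and G. Casella, \emph{Theory of Point Estimation}, 2nd ed. (Springer, 1998).
\end{thebibliography}

\end{document}
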